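\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Nef anti-log canonical divisors]{Rational polytopes for lc pairs with nef anti-log canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NE}{\overline{\rm NE}}

\begin{document}

\begin{abstract}
We show that the lc boundaries $\Delta$ supported on a given divisor for which $-(K_{X}+\Delta)$ is nef form a rational polytope. Hence the anti-log canonical $\R$-divisor of an lc pair, when it is nef, is a positive combination of nef Cartier divisors.
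\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

All varieties are quasi-projective over $\mathbb{C}$.

We study how the nefness of $-(K_{X}+\Delta)$ depends on the coefficients of $\Delta$.

\begin{defn}\label{defsets}
Let $X\to Z$ be a projective morphism from a normal variety, and let $D=(D_{1},\dots,D_{m})$ be a list of distinct prime divisors on $X$.
For $u\in\R^{m}$ we write $\Delta(u)=\sum u_{j}D_{j}$, and we put
\begin{align*}
\mathcal{L}(X,D)&=\{u\in\R_{\geq0}^{m}\mid (X,\Delta(u))\text{ is an lc pair}\},\\
\mathcal{A}(X/Z,D)&=\{u\in\mathcal{L}(X,D)\mid -(K_{X}+\Delta(u))\text{ is nef over }Z\}.
\end{align*}
\end{defn}

Our main theorem holds in every dimension. It needs no bigness, no complement and no $\Q$-factoriality.

\begin{thm}\label{thmmain}
The set $\mathcal{A}(X/Z,D)$ is a rational polytope, possibly empty.

In particular, let $(X,\Delta)$ be an lc pair such that $-(K_{X}+\Delta)$ is nef over $Z$.
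Then $\Delta=\sum a_{i}\Delta_{i}$ for finitely many real numbers $a_{i}>0$ with $\sum a_{i}=1$ and $\Q$-divisors $\Delta_{i}$ with the same support as $\Delta$, such that each $(X,\Delta_{i})$ is lc and each $-(K_{X}+\Delta_{i})$ is nef over $Z$.
If $(X,\Delta)$ is klt, all the $(X,\Delta_{i})$ can be chosen klt.
\end{thm}

Following Han and Li \cite{hanli}, an $\R$-divisor is {\em NQC} if it is a combination of nef Cartier divisors with non-negative real coefficients.
Nef $\R$-divisors need not be NQC, even on abelian surfaces, and much of the theory of generalized pairs requires an NQC nef part.
Theorem \ref{thmmain} gives an affirmative answer to the following question.

\begin{ques}\label{quesnqc}
Let $(X,\Delta)$ be a projective lc pair with real coefficients such that $-(K_{X}+\Delta)$ is nef. Is $-(K_{X}+\Delta)$ NQC?
\end{ques}

We have not seen this stated as a conjecture in print. It arises whenever one tries to extend a theorem on nef anti-log canonical divisors from rational to real boundaries.
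With the opposite sign the answer is classical: the lc boundaries for which $K_{X}+\Delta$ is nef form a rational polytope, by Shokurov \cite{shokurov-models} and Birkar \cite[Proposition 3.2]{birkar-existII}.
The cases of Question \ref{quesnqc} that follow directly from standard results are those in which
\begin{itemize}
\item
$X$ is of Fano type, because the whole nef cone is then rational polyhedral,
\item
$-(K_{X}+\Delta)$ is numerically trivial or semi-ample, or
\item
$-(K_{X}+\Delta)\sim_{\R}G\geq0$ with $(X,\Delta+G)$ klt, because Shokurov's polytope applies to $K_{X}+\Delta+(1+\epsilon)G\sim_{\R}\epsilon G$.
\end{itemize}
For varieties of Fano type there are also the uniform rational polytopes of $\R$-complements due to Han, Liu and Shokurov \cite{hls}.
In general, however, a pair with nef anti-log canonical divisor has no lc complement at all (cf.~\cite[Example 1.1]{shokurov-complements}), and its cone of curves may have infinitely many extremal rays.

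Theorem \ref{thmmain} reduces any convex property of $-(K_{X}+\Delta)$ to the case of rational coefficients on the same variety.
For instance, the numerical non-vanishing problem for nef anti-log canonical divisors (cf.~\cite{birkar-hu}, \cite{lmptx}) is, in each dimension, equivalent to its special case for $\Q$-boundaries.

When the Cartier indices are bounded, the decomposition does not depend on the variety.
We write $E(v)$ for the {\em rational envelope} of $v\in\R^{m}$, the smallest affine subspace defined over $\Q$ that contains $v$.

\begin{thm}\label{thmuniform}
Fix positive integers $n$, $r$ and a point $v\in\R^{m}$.
Then there is an open neighborhood $U$ of $v$ in $E(v)$ with the following property.

If $X\to Z$ and $D$ are as in Definition \ref{defsets}, ${\rm dim}\,X=n$, the divisors $rK_{X}$ and $rD_{j}$ are Cartier, and $v\in\mathcal{A}(X/Z,D)$, then $U\subset\mathcal{A}(X/Z,D)$.
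\end{thm}

For klt pairs the polyhedrality has an intrinsic form, which does not refer to the components of the boundary.

\begin{thm}\label{thmcone}
Let $(X,\Delta)$ be a projective klt pair such that $K_{X}$ is $\Q$-Cartier and $-(K_{X}+\Delta)$ is nef.
Let $\Lambda\subset N^{1}(X)_{\R}$ be the subspace spanned by the Cartier divisors $L$ such that both $-K_{X}+\epsilon L$ and $-K_{X}-\epsilon L$ are pseudo-effective for some $\epsilon>0$.

Then ${\rm Nef}(X)\cap\Lambda$ is a rational polyhedral cone.
\end{thm}

The space $\Lambda$ contains $K_{X}$ and every $\Q$-Cartier component of $\Delta$.
It is all of $N^{1}(X)_{\R}$ exactly when $-K_{X}$ is big, and in that case we recover the polyhedrality of the nef cone of a variety of Fano type.

The proofs are short. Reflecting a boundary through a point of $\mathcal{A}(X/Z,D)$ turns each ray that obstructs nefness into a negative extremal ray of another lc pair, and the bound on lengths then controls the ray from both sides.
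The use of lengths and minimal curves goes back to \cite{shokurov-models} and \cite{birkar-existII}.
Counting the linear functions defined by extremal rays, rather than the rays themselves, is the method of Hashizume's extremal-ray functions \cite{has-termination}.
Viewing an anti-log canonical divisor as an adjoint divisor also underlies the anticanonical minimal model program (cf.~\cite{cjl}).
In the proof of Theorem \ref{thmcone} we take a convex combination with a fixed boundary in order to control singularities, as is done with a Calabi--Yau boundary in \cite{has-nonvanishing}.

Section \ref{sec2} fixes notation and records the results that we quote.
Section \ref{sec3} contains the proofs, followed by examples showing that the hypotheses are needed.

\section{Preliminaries}\label{sec2}

\begin{say}[Pairs and cones]
A {\em pair} $(X,\Delta)$ is a normal variety $X$ with an effective $\R$-divisor $\Delta$ such that $K_{X}+\Delta$ is $\R$-Cartier.
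For klt and lc pairs we follow \cite{kollar-mori}.

Let $X\to Z$ be a projective morphism.
The closed cone $\NE(X/Z)$ contains no line, so it is the convex hull of its extremal rays.
Thus an $\R$-Cartier divisor is nef over $Z$ if and only if it is non-negative on every extremal ray.
We do not assume that an extremal ray contains the class of a curve.
\end{say}

\begin{say}[Polytopes]\label{saypolytope}
A {\em rational polytope} is the convex hull of finitely many rational points. Equivalently, it is a bounded set defined by finitely many inequalities $g\geq0$, where each $g$ is an affine function with rational coefficients.

It is well known that $\mathcal{L}(X,D)$ is a rational polytope.
Indeed, the $\R$-Cartier divisors form a subspace defined over $\Q$ of the space of $\R$-divisors, so the condition that $K_{X}+\Delta(u)$ be $\R$-Cartier defines a rational affine subspace of $\R^{m}$, possibly empty.
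On this subspace, the coefficients of the crepant pullback of $\Delta(u)$ to one log resolution of $(X,\sum D_{j})$ are finitely many rational affine functions of $u$.
For $u\in\R^{m}_{\geq0}$, the pair is lc if and only if they are all $\leq1$, and it is klt if and only if they are all $<1$.

A rational affine function that vanishes at $v$ vanishes on $E(v)$.
Hence a rational polytope containing $v$ contains a neighborhood of $v$ in $E(v)$.
\end{say}

We use the following part of the cone theorem for lc pairs.

\begin{thm}[{\cite[Theorem 1.1]{fujino-fund}}]\label{thmlength}
Let $(X,\Gamma)$ be an lc pair of dimension $n$ and let $X\to Z$ be a projective morphism.
Then every $(K_{X}+\Gamma)$-negative extremal ray of $\NE(X/Z)$ is spanned by a curve $C$ with $-(K_{X}+\Gamma)\cdot C\leq2n$.
\end{thm}

\begin{defn}[Minimal curve]
Fix a Cartier divisor $H$ that is ample over $Z$.
If an extremal ray $R$ of $\NE(X/Z)$ contains the class of a curve, a {\em minimal curve} of $R$ is a curve in $R$ of the smallest $H$-degree.
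\end{defn}

A minimal curve satisfies the length bound for all boundaries at once.

\begin{lem}\label{lemminimal}
Let $C$ be a minimal curve of an extremal ray $R$ of $\NE(X/Z)$, and put $n={\rm dim}\,X$.
Then $-(K_{X}+\Gamma)\cdot C\leq2n$ for every lc pair $(X,\Gamma)$.
\end{lem}

\begin{proof}
We may assume that $R$ is $(K_{X}+\Gamma)$-negative.
Let $C'$ be the curve given by Theorem \ref{thmlength}.
Then $C\equiv\lambda C'$ with $\lambda=(H\cdot C)/(H\cdot C')\leq1$, and the inequality follows.
\end{proof}

The next result is needed only for Theorem \ref{thmuniform}.

\begin{thm}[{cf.~\cite[Theorem 5.6]{hls}}]\label{thmhls}
Fix a positive integer $n$ and a point $v\in\R^{m}$.
Then there is an open neighborhood $U_{0}$ of $v$ in $E(v)$ such that $U_{0}\subset\mathcal{L}(X,D)$ whenever ${\rm dim}\,X=n$ and $v\in\mathcal{L}(X,D)$.
\end{thm}

Finally we recall a standard bound for lc thresholds, which is needed only for Theorem \ref{thmcone}.

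\begin{lem}\label{lemlct}
Let $(X,\Delta)$ be a projective klt pair of dimension $n\geq1$, let $P$ be a pseudo-effective $\R$-Cartier divisor, and let $H$ be an ample Cartier divisor.
Then there is $0<\delta<1$ such that $(X,\Delta+\delta G)$ is lc for every $0<\eta\leq1$ and every effective $G\sim_{\R}P+\eta H$.
\end{lem}

\begin{proof}
Let $f\colon Y\to X$ be a log resolution of $(X,\Delta)$ and write $K_{Y}+\Delta_{Y}=f^{*}(K_{X}+\Delta)$.
Let $\Sigma$ be the reduced divisor with the same support as $\Delta_{Y}$, and choose $0<c<1$ with $\Delta_{Y}\leq(1-c)\Sigma$.
Take a very ample divisor $H_{Y}$ on $Y$ and a number $\mu\geq1$ with $\mu\geq f^{*}(P+H)\cdot H_{Y}^{n-1}$.

At every point of $Y$ the multiplicity of $f^{*}G$ is at most $f^{*}G\cdot H_{Y}^{n-1}\leq\mu$.
Hence $(Y,\frac{1}{\mu}f^{*}G)$ is lc (cf.~\cite[Proposition 9.5.13]{lazarsfeld}).
Since $(Y,\Sigma)$ is lc, so is $(Y,(1-c)\Sigma+\frac{c}{\mu}f^{*}G)$.
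We can therefore take $\delta=c/\mu$.
\end{proof}

\section{Proofs of the theorems}\label{sec3}

Theorems \ref{thmmain} and \ref{thmuniform} both follow from the next lemma.

\begin{lem}\label{lemfinite}
Fix positive integers $n$ and $l$, a rational polytope $Q\subset\R^{m}$, and a point $v$ in the relative interior of $Q$.
Then there is a finite set $\Phi$ of rational affine functions on the affine span of $Q$ with the following property.

Let $X\to Z$ and $D$ be as in Definition \ref{defsets}, and suppose that
\begin{itemize}
\item
${\rm dim}\,X=n$ and $Q\subset\mathcal{L}(X,D)$,
\item
$l(K_{X}+\Delta(q))$ is Cartier for every vertex $q$ of $Q$, and
\item
$v\in\mathcal{A}(X/Z,D)$.
\end{itemize}
Then there is a subset $\Phi'\subset\Phi$ such that
$$Q\cap\mathcal{A}(X/Z,D)=\{u\in Q\mid g(u)\geq0\text{ for all }g\in\Phi'\}.$$
\end{lem}

\begin{proof}
We divide the argument into three steps.

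\begin{stepa}
We define $\Phi$.
Since $Q$ is bounded and $v$ lies in its relative interior, there is $\epsilon>0$ such that
$$u^{*}:=v+\epsilon(v-u)\in Q\qquad\text{for all }u\in Q.$$
Every affine function $g$ on the affine span of $Q$ satisfies
\begin{equation}\label{eqreflect}
g(u^{*})+\epsilon\,g(u)=(1+\epsilon)\,g(v).
\end{equation}
Let $\Phi$ be the set of those $g$ whose values at the vertices of $Q$ lie in
$$\frac{1}{l}\Z\cap\Bigl[-\frac{2n}{\epsilon},\,2n\Bigr].$$
Such a function is determined by its values at the vertices.
So $\Phi$ is a finite set of rational affine functions, and it depends only on $n$, $l$, $Q$ and $v$.
\end{stepa}

\begin{stepa}\label{stepcurve}
We show that the rays which obstruct nefness are spanned by curves.
For $z\in\NE(X/Z)$ put
$$g_{z}(u)=-(K_{X}+\Delta(u))\cdot z.$$
This is an affine function on the affine span of $Q$, and $g_{z}(v)\geq0$ by hypothesis.
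We call an extremal ray $R=\R_{\geq0}z$ {\em obstructing} if $g_{z}(u)<0$ for some $u\in Q$.

For such $R$ and $u$, equation (\ref{eqreflect}) gives $g_{z}(u^{*})>0$.
In other words, $R$ is a $(K_{X}+\Delta(u^{*}))$-negative extremal ray.
The pair $(X,\Delta(u^{*}))$ is lc because $u^{*}\in Q$.
By Theorem \ref{thmlength} the ray $R$ contains the class of a curve, so we can choose a minimal curve $C_{R}$ of $R$.
We write $g_{R}$ for the function $g_{[C_{R}]}$.
\end{stepa}

\begin{stepa}
We show that $g_{R}\in\Phi$ for every obstructing ray $R$.
By Lemma \ref{lemminimal} we have $g_{R}(u)\leq2n$ for all $u\in Q$.
Applying this bound at $u^{*}$, and using (\ref{eqreflect}) together with $g_{R}(v)\geq0$, we obtain
$$\epsilon\,g_{R}(u)=(1+\epsilon)g_{R}(v)-g_{R}(u^{*})\geq-2n\qquad\text{for all }u\in Q.$$
At a vertex $q$ the number $l\,g_{R}(q)$ is an integer, since $l(K_{X}+\Delta(q))$ is Cartier.
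Hence $g_{R}\in\Phi$.

Let $\Phi'$ be the set of the functions $g_{R}$, where $R$ runs over the obstructing rays.
For $u\in Q$ the divisor $-(K_{X}+\Delta(u))$ is non-negative on all other extremal rays, by the definition in Step \ref{stepcurve}.
So it is nef over $Z$ if and only if $g(u)\geq0$ for all $g\in\Phi'$.
\end{stepa}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Put $\mathcal{L}=\mathcal{L}(X,D)$ and $\mathcal{A}=\mathcal{A}(X/Z,D)$.
The set $\mathcal{A}$ is convex, and we may assume that it is not empty.
Let $Q$ be the smallest face of $\mathcal{L}$ containing $\mathcal{A}$, where $Q=\mathcal{L}$ is allowed.
By \ref{saypolytope}, $Q$ is a rational polytope.
If $Q$ is a point, then $\mathcal{A}=Q$.

Otherwise, by the minimality of $Q$, for each facet of $Q$ we can choose a point of $\mathcal{A}$ outside that facet.
The average $v$ of these points belongs to $\mathcal{A}$ and lies on no facet, so it is in the relative interior of $Q$.
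For each vertex $q$ of $Q$, the divisor $K_{X}+\Delta(q)$ has rational coefficients and is $\R$-Cartier, hence it is $\Q$-Cartier.
So Lemma \ref{lemfinite} applies for a suitable $l$.
It shows that $\mathcal{A}=Q\cap\mathcal{A}$ is cut out of $Q$ by finitely many rational inequalities.
This proves the first assertion.

For the second assertion, let $D$ be the list of components of $\Delta$ and write $\Delta=\Delta(w)$.
By the first assertion and \ref{saypolytope}, $\mathcal{A}$ contains a neighborhood $W$ of $w$ in $E(w)$.
After shrinking $W$, all coordinates of its points are positive, and $(X,\Delta(u))$ is klt for all $u\in W$ if $(X,\Delta)$ is klt.
Rational points are dense in $E(w)$.
So we can write $w=\sum a_{i}w_{i}$ with rational points $w_{i}\in W$, where $a_{i}>0$ and $\sum a_{i}=1$.
The divisors $\Delta_{i}=\Delta(w_{i})$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmuniform}]
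Let $U_{0}$ be as in Theorem \ref{thmhls}.
Choose a rational polytope $Q\subset U_{0}$ whose affine span is $E(v)$ and whose relative interior contains $v$.
Let $d$ be a common denominator of the coordinates of its vertices, and let $\Phi$ be the set given by Lemma \ref{lemfinite} for $l=dr$.
Let $U$ be the set of points $u$ in the relative interior of $Q$ such that $g(u)>0$ for every $g\in\Phi$ with $g(v)>0$.
This is an open neighborhood of $v$ in $E(v)$, and it depends only on $n$, $r$ and $v$.

Now let $X\to Z$ and $D$ be as in the theorem.
They satisfy the hypotheses of Lemma \ref{lemfinite}, so we get a subset $\Phi'\subset\Phi$.
Every $g\in\Phi'$ satisfies $g(v)\geq0$.
If $g(v)=0$, then $g$ vanishes on $E(v)$, and otherwise $g$ is positive on $U$.
Therefore $U\subset\mathcal{A}(X/Z,D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcone}]
Put $A=-(K_{X}+\Delta)$ and $n={\rm dim}\,X$, and fix an ample Cartier divisor $H$. We may assume $n\geq1$.

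\begin{stepb}\label{stepbound}
Let $L$ be a Cartier divisor such that $P=-K_{X}+\epsilon L$ is pseudo-effective for some $\epsilon>0$.
We claim that there is a constant $b$ such that every extremal ray $R$ with $L\cdot R<0$ has a minimal curve $C$, and $L\cdot C\geq-b$.

Take $\delta$ as in Lemma \ref{lemlct}.
For $0<\eta\leq1$ the divisor $P+\eta H$ is big, so there is an effective $G_{\eta}\sim_{\R}P+\eta H$.
Put $\Gamma_{\eta}=(1-\delta)\Delta+\delta G_{\eta}$.
Since $\Delta$ is effective and $\R$-Cartier, the pair $(X,\Gamma_{\eta})$ is lc.
Moreover
$$K_{X}+\Gamma_{\eta}\sim_{\R}\delta\epsilon L+\delta\eta H-(1-\delta)A.$$
As $A$ is nef, $R$ is $(K_{X}+\Gamma_{\eta})$-negative for small $\eta$.
By Theorem \ref{thmlength} it has a minimal curve $C$, which we choose independently of $\eta$.
Lemma \ref{lemminimal} gives
$$\delta\epsilon\,L\cdot C+\delta\eta\,H\cdot C\geq(K_{X}+\Gamma_{\eta})\cdot C\geq-2n.$$
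Letting $\eta$ tend to zero, we obtain the claim with $b=2n/(\delta\epsilon)$.
\end{stepb}

\begin{stepb}
Choose a basis $L_{1},\dots,L_{k}$ of $\Lambda$ among the Cartier divisors in its definition.
Let $b$ be a constant that works in Step \ref{stepbound} for all of $\pm L_{1},\dots,\pm L_{k}$.
If $\Lambda$ does not vanish on an extremal ray $R$, then one of these $2k$ divisors is negative on $R$, so $R$ has a minimal curve $C_{R}$.
For each $j$, either $L_{j}\cdot C_{R}=0$, or Step \ref{stepbound} applies to $L_{j}$ or to $-L_{j}$.
Hence
$$(L_{1}\cdot C_{R},\dots,L_{k}\cdot C_{R})\in\Z^{k}\cap[-b,b]^{k}.$$
So the curves $C_{R}$ define only finitely many linear functions on $\Lambda$, and these are rational.
A class in $\Lambda$ is nef if and only if all of them are non-negative on it.
\end{stepb}
\end{proof}

We end with two examples. The first shows that in Theorem \ref{thmmain} we can neither drop log canonicity nor replace nefness by pseudo-effectivity.

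\begin{exam}
Let $S$ be the square of an elliptic curve, with fibers $F_{1}$, $F_{2}$ and diagonal $F_{3}$.
Put $N=F_{1}+F_{2}$, and let $M$ be a smooth member of $|3(F_{1}+F_{3})|$.
Then $(N-tM)^{2}=2-18t+18t^{2}$.
So $N-tM$ is nef, or equivalently pseudo-effective, if and only if $t\leq\tau:=(3-\sqrt{5})/6$.

Let $p\colon X=\mathbb{P}(\mathcal{O}_{S}\oplus\mathcal{O}_{S}(N))\to S$, and let $S_{-}$ and $S_{+}$ be the disjoint sections with normal bundles $-N$ and $N$.
Then $S_{+}\sim S_{-}+p^{*}N$ is nef and $K_{X}\sim-S_{-}-S_{+}$.
For $\Delta=sS_{-}+tp^{*}M$ with $s,t\geq0$ we have
$$-(K_{X}+\Delta)\sim_{\R}(2-s)S_{+}+p^{*}\bigl((s-1)N-tM\bigr).$$
Restricting to a fiber and to $S_{-}$, we see that this divisor is nef if and only if $s\leq2$ and $t\leq\tau(s-1)$.
These conditions define a triangle with the irrational vertex $(2,\tau)$. The only lc point of the triangle is $(1,0)$.

On the same variety, $-(K_{X}+tp^{*}M)\sim_{\R}2S_{-}+p^{*}(N-tM)$ is pseudo-effective if and only if $t\leq\tau$.
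For the necessity, intersect it with $S_{+}\cdot p^{*}N'$ for all nef classes $N'$ on $S$.
The threshold $\tau$ is irrational although $(X,\tau p^{*}M)$ is klt.
\end{exam}

The second example shows that Theorem \ref{thmuniform} fails without a bound on the Cartier indices.

\begin{exam}
Let $a>k\geq2$ be coprime integers and put $w=(a/k,1/k)$.
Let $X$ be the projective toric surface for the lattice $\Z^{2}+\Z w$ whose rays have primitive generators $e_{1}$, $w$, $e_{2}$ and $-w$.
Let $D_{1}$ be the divisor corresponding to $e_{1}$.
For $0\leq u<1$ the pair $(X,uD_{1})$ is klt, and $-(K_{X}+uD_{1})$ is nef if and only if the quadrilateral with vertices $e_{1}/(1-u)$, $w$, $e_{2}$, $-w$ is convex.
Convexity can fail only at $w$, where it amounts to $a(1-u)+1\geq k$, that is, to
$$u\leq1-\frac{k-1}{a}.$$
These thresholds are dense in $[0,1]$.
So for an irrational $v\in(0,1)$, no neighborhood of $v$ works for all of these surfaces.
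\end{exam}

\end{document}
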